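\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage{parskip}

\titleformat*{\section}{\scshape\filcenter}
\titlelabel{\thetitle.\hspace{.25cm}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pen}{\mathfrak{d}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{\Large\textbf{TWO PENCILS AND THE DEGREE OF IRRATIONALITY OF ABELIAN SURFACES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Every complex projective variety $X$ of dimension $n$ admits generically finite rational maps to $\PP^n$. The least degree that occurs is its \textit{degree of irrationality},
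\[ \irr(X)=\min\{\deg\varphi \mid \varphi\colon X\dashrightarrow\PP^n \text{ is dominant}\}, \]
which for a curve is the gonality. For a very general abelian surface with a polarization $L$ of type $(1,d)$, this number was expected to grow with $d$ (cf.\ \cite{BDELU17}). Chen \cite[Theorem 1.1]{Chen19} showed instead that it is at most $4$ whenever the Picard number $\rho$ is $1$, and Chen and Stapleton \cite[Corollary D]{CS20} removed the condition on $\rho$ by a specialization theorem. The aim of this note is to give a short and elementary proof of both results.

\begin{thm}\label{thm:main}
Every complex abelian surface $A$, and in particular every one with $\rho(A)=1$, satisfies
\[ \irr(A)\leq 4. \]
\end{thm}

The lower bound $\irr(A)\geq 3$ is due to Alzati and Pirola \cite{AP92}, and Martin \cite{Martin22} found the first abelian surfaces with $\irr(A)=4$. Taking Theorem~\ref{thm:main} as an input, Huang, Jiang and Yang \cite{HJY26} have recently computed $\irr(A)$ in all cases.

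We know of two earlier routes to the upper bound. Chen maps $A$ to a projective space by even sections of $2L$, with multiplicities at two-torsion points supplied by Lagrange's four-square theorem. He then has to control a possible fixed curve, by Riemann--Roch on the Kummer K3 surface, and to go through the possible images of the map. The other route uses the fact that a K3 surface of large Picard number, such as a Kummer surface, has an elliptic fibration with a section \cite[Corollary 14.3.8]{Huybrechts16}, and so is birationally a double plane; see the observation credited to Ottem in \cite[\S5]{BCCD26}. This deduction is brief, but it rests on Nikulin's embedding theory for lattices and on the theory of linear systems on K3 surfaces.

Our proof uses no K3 surfaces, lattice embeddings or specialization. We write down two pencils in the class of $L$ itself. When $\rho=1$, all curves in this class are integral, so fixed components cannot occur. A curve of the first pencil meets a curve of the second in $2d$ points, counted with multiplicity, and we arrange for common base points to absorb $2d-4$ of them. The two pencils then define a map $A\dashrightarrow\PP^1\times\PP^1$ of degree at most $4$.

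The idea of combining even sections with the four-square theorem is taken from \cite{Chen19}, and the count of conditions at a two-torsion point goes back to Bauer \cite{Bauer94}. Even sections of a primitive polarization, and the irreducibility of their divisors when $\rho=1$, were used by Bauer and Szemberg \cite[Appendix]{Bauer98} to study Seshadri constants. Moretti \cite{Moretti23} exploits the same irreducibility to construct maps of low degree to $\PP^2$. Our pencils correspond to genus one pencils on the Kummer surface; for an earlier construction of such pencils, see \cite[\S4.3]{BT00}. The ingredient added here is to take one pencil from $L$ and one from a translate of $L$ by a half-period, with the same assigned multiplicities.

\section{Set-up}\label{sec:setup}

Let $A$ be a complex abelian surface, and let $L$ be a polarization of type $(1,d)$, so that $L^2=2d$. Call an effective divisor \textit{integral} if it is reduced and irreducible. We assume:
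\begin{itemize}
\item[$(\ast)$] In any linear system of divisors algebraically equivalent to $L$, at most countably many members fail to be integral.
\end{itemize}
If $\rho(A)=1$, we take for $L$ the ample generator of $\NS(A)$. It is not a sum of two nonzero effective classes, so \textit{every} member is integral. Larger Picard numbers are dealt with in Lemma~\ref{lem:minimal}.

For the rest of this section suppose that $d\geq 2$, and write
\[ d=2k+\varepsilon, \qquad k\geq 1,\quad \varepsilon\in\{0,1\}. \]
We use the classical description of $(A,L)$ by theta functions \cite[\S\S8.1, 8.5]{BL04}. One has $A=\C^2/(\tau\Z^2+\Delta\Z^2)$, where $\Delta=\operatorname{diag}(1,d)$ and $\tau$ is a symmetric matrix with positive definite imaginary part. The entire functions $\theta$ satisfying
\begin{equation}\label{eq:theta}
\theta(z+\tau m+\Delta n)=\exp(-\pi i\, m\cdot\tau m-2\pi i\, m\cdot z)\,\theta(z) \qquad (m,n\in\Z^2)
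\end{equation}
are the sections of a line bundle in the class $L$, and they have the basis
\[ \theta_j(z)=\sum_{v\in\Z^2+(0,\,j/d)}\exp(\pi i\, v\cdot\tau v+2\pi i\, v\cdot z), \qquad j\in\Z/d\Z. \]
Since $\theta_j(-z)=\theta_{-j}(z)$, the even solutions of \eqref{eq:theta} form a vector space $W$ of dimension $k+1$. We also consider its translate
\[ W'=\{\theta(z+t)\mid\theta\in W\}, \qquad t=(\tfrac12,0). \]
A nonzero function in $W$ or $W'$ cuts out a divisor on $A$ algebraically equivalent to $L$.

Put $e=(0,1)$, and define two sets of half-periods:
\[ P=\{\tfrac12\Delta n \mid n\in\Z^2\}, \qquad Q=\{\tfrac12(\tau e+\Delta n)\mid n\in\Z^2,\ n_2\text{ odd}\}. \]
The image of $P$ in $A$ consists of four points $p_1,\dots,p_4$, and the image of $Q$ consists of two further points $p_5,p_6$.

\begin{lem}\label{lem:parity}
Let $\theta$ belong to $W$ or to $W'$.
\begin{itemize}
\item[(a)] For $p\in P$, the function $z\mapsto\theta(p+z)$ is even.
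\item[(b)] If $d$ is odd, then $\theta$ vanishes on $Q$.
\end{itemize}
\end{lem}

\begin{proof}
Translation by $t$ preserves both $P$ and $Q$, so it is enough to treat $\theta\in W$. As $\theta$ is even and has period $2p$, we have $\theta(p-z)=\theta(z-p)=\theta(p+z)$, which is (a). For $q=\frac12(\tau e+\Delta n)\in Q$, equation \eqref{eq:theta} with $z=-q$ and $m=e$ reads
\[ \theta(q)=\exp(\pi i\, e\cdot\Delta n)\,\theta(-q)=(-1)^d\,\theta(q), \]
which gives (b).
\end{proof}

By Lagrange's theorem, $k-1=a_1^2+a_2^2+a_3^2+a_4^2$ for some integers $a_i\geq0$. Set
\[ (\mu_1,\dots,\mu_6)=(2a_1,\,2a_2,\,2a_3,\,2a_4,\,\varepsilon,\,\varepsilon), \]
so that
\begin{equation}\label{eq:sum}
\sum_{i=1}^6\mu_i^2=4(k-1)+2\varepsilon=2d-4.
\end{equation}

\begin{prop}\label{prop:pencils}
There are two pencils $\pen$ and $\pen'$ of divisors algebraically equivalent to $L$, with no member in common, all of whose members have multiplicity at least $\mu_i$ at $p_i$ for $i=1,\dots,6$.
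\end{prop}

\begin{proof}
Let $i\leq4$. By Lemma~\ref{lem:parity}(a), the Taylor series of a function in $W$ or $W'$ at a lift of $p_i$ has only terms of even degree. There are $1+3+\dots+(2a_i-1)=a_i^2$ monomials in two variables of even degree less than $2a_i$, so vanishing to order at least $\mu_i$ at $p_i$ imposes at most $a_i^2$ linear conditions. At $p_5$ and $p_6$ there is nothing to impose, by Lemma~\ref{lem:parity}(b). In each of $W$ and $W'$ we are left with a subspace of dimension at least
\[ (k+1)-(k-1)=2, \]
from which we choose $\pen$ and $\pen'$ respectively.

A common member would give nonzero $\theta,\eta\in W$ such that $h(z)=\eta(z+t)/\theta(z)$ is entire and nowhere zero. By \eqref{eq:theta},
\[ h(z+\tau m+\Delta n)=(-1)^{m_1}h(z). \]
Thus $h$ is bounded, hence constant, and taking $m_1=1$ gives $h=0$. This is a contradiction.
\end{proof}

\section{Degree bounds}

Each pencil of Proposition~\ref{prop:pencils} defines a rational map from $A$ to $\PP^1$. Taken together, they give
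\[ \varphi\colon A\dashrightarrow\PP^1\times\PP^1. \]

\begin{thm}\label{thm:degree}
If $d\geq2$ and $(\ast)$ holds, then $\varphi$ is dominant and $\deg\varphi\leq4$.
\end{thm}

\begin{proof}
Let $U\subset A$ be the complement of the base loci of the two pencils. A point $x\in U$ lies on a unique $D\in\pen$ and a unique $D'\in\pen'$, and the fiber of $\varphi|_U$ through $x$ is $D\cap D'\cap U$. By $(\ast)$, both $D$ and $D'$ are integral as long as $x$ avoids a countable union of curves. They are distinct, so they meet in finitely many points. Each $p_i$ with $\mu_i>0$ lies outside $U$ and contributes at least $\mu_i^2$ to $D\cdot D'$. Hence \eqref{eq:sum} gives
\[ \#(D\cap D'\cap U)\ \leq\ D\cdot D'-\sum_{i=1}^6\mu_i^2\ =\ 2d-(2d-4)\ =\ 4. \]
So the fiber through a very general point of $A$ has at most four points. It follows that the image of $\varphi$ has dimension two and that $\deg\varphi\leq 4$.
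\end{proof}

\begin{cor}\label{cor:bound}
If $A$ has a polarization of type $(1,d)$ satisfying $(\ast)$, then $\irr(A)\leq4$. In particular, $\irr(A)\leq 4$ whenever $\rho(A)=1$.
\end{cor}

\begin{proof}
For $d\geq2$ this follows from Theorem~\ref{thm:degree}, since $\PP^1\times\PP^1$ is rational. The case $d=1$ is classical. A principally polarized abelian surface is either a product $E_1\times E_2$ of elliptic curves or the Jacobian of a smooth curve $C$ of genus two \cite[Corollary 11.8.2]{BL04}, and the Jacobian is birational to $\Sym^2C$. The curves $E_1$, $E_2$ and $C$ are double covers of $\PP^1$, and the induced maps $E_1\times E_2\to\PP^1\times\PP^1$ and $\Sym^2C\to\Sym^2\PP^1=\PP^2$ have degree $4$.
\end{proof}

The proof of Chen's theorem is now complete. To obtain Theorem~\ref{thm:main} for arbitrary Picard number, it only remains to choose the polarization well.

\begin{lem}\label{lem:minimal}
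Every complex abelian surface $A$ has a polarization of type $(1,d)$, for some $d\geq1$, which satisfies $(\ast)$.
\end{lem}

\begin{proof}
We use three standard facts about abelian surfaces (see \cite{BL04}). An effective divisor of positive self-intersection is ample. An integral curve which is not ample has self-intersection zero and is a translate of an elliptic subgroup. Finally, a linear system contains only finitely many translates of a given ample divisor.

Fix an ample class $H$, and choose an ample class $L$ with $L\cdot H$ minimal. Then $L$ is primitive, so it has type $(1,d)$. Let $D$ be an effective divisor in the class $L$ which is not integral. By minimality, no divisor $D_0$ with $0<D_0<D$ is ample. In particular, all components of $D$ are elliptic curves of self-intersection zero. Since $D^2>0$, two distinct components $E_1,E_2$ meet. Then $E_1+E_2$ is ample, so $D=E_1+E_2$. Moving a point of $E_1\cap E_2$ to the origin, we see that $D$ is a translate of an ample divisor which is the sum of two elliptic subgroups.

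An elliptic subgroup is determined by a sublattice of $H_1(A,\Z)$, so there are only countably many such sums. Each has finitely many translates in a given linear system, and $(\ast)$ follows.
\end{proof}

Corollary~\ref{cor:bound} and Lemma~\ref{lem:minimal} together prove Theorem~\ref{thm:main}.

\begin{remark}
By Lemma~\ref{lem:parity}(a) with $p=0$, the map $\varphi$ of Theorem~\ref{thm:degree} factors through the Kummer surface $A/\{\pm1\}$. That surface is not rational, so $\deg\varphi$ is exactly $4$, and the two pencils present $A/\{\pm1\}$ birationally as a double cover of $\PP^1\times\PP^1$.
\end{remark}

\end{document}
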